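\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\genus}{\operatorname{genus}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{maincorollary}{Main Corollary}
\theoremstyle{definition}
\newtheorem*{define}{Definition}
\newtheorem*{claim}{Claim}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Heavy Twisting Forces Large Multisections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if two hyperelliptic Lefschetz fibrations over the disk are glued by a large power of a suitable twist, then every surface of odd degree over the base has large genus or meets the singular fibers many times. As a corollary, the complexity of the simplest such surface is not bounded in terms of the fiber genus and the number of singular fibers, even when the total space is simply connected and the fiber class is primitive.
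\end{abstract}

\maketitle

\section{Introduction}

A Lefschetz fibration over the sphere is a union of two fibrations over disks, and one would like to know how its surfaces depend on the gluing. It was a long-standing question whether there is always a section; see \cite{Auroux} and \cite[Problem 2.22]{K3}. Smith \cite{Smith} studied sections through the action of the monodromy on the circle at infinity. Lee and Serv\'an \cite{LS} showed that there can be infinitely many, and Hillman and Pedrotti \cite{HP} gave criteria for existence. Recently Baykur and Hamada \cite{BH} found fibrations of genus $7$ and $9$ with no smooth section. Their examples have {\em pseudosections}, that is, surfaces meeting each fiber algebraically once. They also note that every fibration has multisections, in the sense of \cite{BHay}. This leaves the quantitative problem: when there is no homological obstruction to a section, can one always be found at a bounded cost in genus or in degree? We show that the cost is unbounded, and we find its rate of growth in a family of examples.

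Let $f:X\to S^2$ be a Lefschetz fibration and let $u:R\to X$ be a continuous map from a closed connected oriented surface. The {\em degree} of $u$ is the degree of $f\circ u$. Its {\em complexity} is
$$\kappa(u)=\genus(R)+\#\{x\in R: u(x)\text{ lies in a singular fiber}\}.$$
Let $\kappa(f)$ be the least complexity of a map of odd degree. It is finite if $f$ has a pseudosection, and it equals the number of singular fibers if $f$ has a section. Holomorphic fibrations with given genus and number of singular fibers form a bounded family \cite{Caporaso}, so for them these two numbers bound $\kappa(f)$ whenever it is finite. The problem is whether the same holds for all Lefschetz fibrations.

Fix an odd $g\geq5$. Let $S$ be the curve $y^2=x^{2g+2}-1$ with its hyperbolic metric. It has the commuting involutions $\iota(x,y)=(x,-y)$ and $h(x,y)=(-x,-y)$, and $h$ is free because $g$ is odd. The quotient $O=S/h$ has genus at least three. Let $\epsilon\in H^1(O;\ZZ_2)$ be the class of the cover $S\to O$.

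Let $H$ be the centralizer of $\iota$ in the mapping class group $\MCG(S)$. We call a curve {\em symmetric} if it is nonseparating and $\iota$ fixes its isotopy class. By Birman and Hilden \cite{BiH}, $H$ is generated by the twists $D_1,\dots,D_{2g+1}$ about a chain of symmetric curves, and $(D_1\cdots D_{2g+1})^{2g+2}=1$. Hence every element of $H$ is a positive word in the $D_i$.

A {\em half} is a Lefschetz fibration $Z$ over the disk with fiber $S$, symmetric vanishing cycles and boundary monodromy $h$. Its boundary is
$$M=(S\times S^1)/(x,z)\sim(hx,-z).$$
This fibers over the circle by $z^2$, and it is also a circle bundle over $O$. Let $c\subset O$ be a simple closed curve dual to $\epsilon$. Its preimage in $S$ is a pair of curves $\hat c=c_1\cup c_2$, and its preimage in $M$ is a torus $T$. Write $\tau$ for the Dehn twist about $c$, and also for its lift supported near $\hat c$. Gluing two copies of $Z$ by
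$$\Phi_n(x,z)=(\tau^nx,\bar z)$$
gives a Lefschetz fibration $f_n:X_n\to S^2$. The pullback of $\epsilon$ to $M$ is dual to the fiber mod $2$. Therefore
\begin{equation}\label{parity}
[u]\cdot[T]\equiv\deg u \pmod 2
\end{equation}
for every $u:R\to X_n$.

\begin{maintheorem}
There are a curve $c$ and a constant $C$, depending only on $g$, such that for every half $Z$, every $n\geq C$ and every $u:R\to X_n$,
$$n\,\bigl|[u]\cdot[T]\bigr|\leq C\,\kappa(u).$$
\end{maintheorem}

Together with (\ref{parity}), this solves the problem.

\begin{maincorollary}
For every odd $g\geq5$ there are constants $k,C,C'$ and genus $g$ Lefschetz fibrations $f_n:X_n\to S^2$, $n\geq C$, each with $2k$ singular fibers, all irreducible, such that:
\begin{enumerate}
\item $X_n$ and the complement of a regular fiber are simply connected, and the $X_n$ have at most two homeomorphism types;
\item $f_n$ has a pseudosection, and $n/C\leq\kappa(f_n)\leq C'n$.
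\end{enumerate}
In particular, given $b$, all but finitely many $f_n$ have no multisection of genus at most $b$ and odd degree at most $b$. They also have no continuous section, even after fiber sum with a trivial bundle over a surface of genus at most $b$.
\end{maincorollary}

\begin{proof}
Write $h$ as a positive word of length $k$ in which every $D_i$ occurs, and let $Z$ be the corresponding half. The chain normally generates $\Pi=\pi_1(S)$, so $X_n$ and the complement of a regular fiber are simply connected. The Euler characteristic and, by Novikov additivity, the signature do not depend on $n$. The intersection form is indefinite, since the fiber is a nonzero class of square zero. So (1) follows from Freedman's theorem \cite{Freedman}.

The lower bound in (2) is the theorem together with (\ref{parity}). For the upper bound, take a section of $Z$ with boundary loop $w\in\pi_1(M)$, and use it in both halves. Seen from the first half, the two boundary loops differ by $w\,\Phi_n^{-1}(w)\in\Pi$. This element has word length $O(n)$, since a Dehn twist stretches words linearly.

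Let $Z^\circ$ be $Z$ minus its singular fibers. Each chain curve is homologous, up to sign, to $D_i(e)-e$ for an adjacent chain curve $e$, so $\Pi$ dies in $H_1(Z^\circ)$. Thus each generator of $\Pi$ is a product of a fixed number of commutators in $\pi_1(Z^\circ)$. It follows that the two loops cobound a singular surface of genus $O(n)$ in $Z^\circ$. This gives a map of degree one and complexity $O(n)$, and an embedded surface in its homology class is a pseudosection.

Finally, a multisection of odd degree has a component of odd degree $d$, and this has at most $2kd$ points in singular fibers. A section of the fiber sum with a trivial bundle over a surface of genus $b$ gives a map to $X_n$ of degree one and complexity $b+2k$.
\end{proof}

\begin{remark}
Since $\kappa$ is an isomorphism invariant, the $f_n$ fall into infinitely many isomorphism classes. They are obtained from one another by regluing along the single torus $T$, which is the fibered form of Luttinger surgery \cite{ADK}. The obstruction is invisible to homotopy theory: by (1) some map $S^2\to X_n$ has degree one, so $f_n$ has a section up to homotopy.
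\end{remark}

The method comes from Namazi's theorem \cite{Namazi} that a Heegaard splitting of large distance has only finitely many symmetries. He shows that a mapping class cannot preserve two distant quasiconvex subsets of the curve complex unless it is periodic. His argument uses fellow traveling of geodesics, and the fact that a quasiconvex set has bounded projection to any subsurface far from it. Here the symmetric curves play the part of the meridians, $H$ plays the part of the handlebody group, and $c$ is chosen far away. Then the whole monodromy of a half twists a bounded amount around $c$, so a surface of small complexity cannot absorb $n$ twists.

The conclusion is analogous to Hartshorn's bound \cite{Hartshorn} on essential surfaces in a manifold with a splitting of large distance. The axioms we use to count twists are modeled on those of Behrstock \cite{Behrstock} and Bestvina, Bromberg and Fujiwara \cite{BBF}. The minimal polygon argument is adapted from the theory of Dehn filling in groups \cite{Osin,DGO}.

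The construction needs a free involution in $H$ whose quotient has genus at least three. It says nothing about even $g$ or $g=3$, and it does not exclude small multisections of even degree.

\section{Preliminaries}

We write $\cc(S)$ for the curve complex, $d$ for its metric and $(x|y)_q$ for the Gromov product. For a curve $\alpha$, the distance $d_\alpha$ is measured between arcs crossing the compactified annular cover of $\alpha$. For distinct arcs it is one more than their intersection number \cite{MM2}.

\begin{theorem}[Masur--Minsky \cite{MM1,MM2}]\label{MM}
The complex $\cc(S)$ is $\delta$-hyperbolic, and the orbits of a pseudo-Anosov are quasigeodesics. There is $M_0$ such that if every vertex of a geodesic $[x,y]$ crosses $\alpha$, then $d_\alpha(x,y)\leq M_0$.
\end{theorem}

\begin{theorem}[Bestvina--Fujiwara \cite{BF}]\label{WPD}
Let $\phi$ be pseudo-Anosov, $q$ a curve and $K>0$. For all large $i$, only finitely many mapping classes move both $q$ and $\phi^iq$ by at most $K$.
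\end{theorem}

\begin{theorem}[Klarreich \cite{Klarreich}, McCarthy \cite{McCarthy}]\label{stab}
The stabilizer of the attracting point $\lambda\in\partial\cc(S)$ of a pseudo-Anosov $\phi$ contains $\langle\phi\rangle$ with finite index. Its torsion elements form a finite group, realized by isometries of the flat structure of $\phi$ which preserve its foliations.
\end{theorem}

\begin{theorem}[Masur--Smillie \cite{MS}]\label{prongs}
On a closed surface of genus $g'\geq3$, any integers $p_i\geq3$ with $\sum(p_i-2)=4g'-4$ are the numbers of prongs at the singularities of some pseudo-Anosov.
\end{theorem}

The rest of this section is a counting argument which does not involve the curve complex.

\begin{define}
A {\em projection system} for a group $G$ consists of a $G$-set of {\em objects}, a proper invariant subset of {\em walls}, a constant $\theta>0$, and for each wall $W$ a real function $\pi_W$ on the other objects. We require that $\pi_{xW}(xP)-\pi_W(P)$ be independent of $P$ for each $x\in G$. Writing $d_W(P,Q)=|\pi_W(P)-\pi_W(Q)|$, we also require:
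\begin{itemize}
\item[(P1)] If $W,W'$ are distinct walls and $P$ is a third object, then $d_W(P,W')\leq\theta$ or $d_{W'}(P,W)\leq\theta$.
\item[(P2)] Any two objects are joined by a finite sequence in which consecutive terms $P,Q$ satisfy $d_W(P,Q)\leq\theta$ for all walls $W\neq P,Q$.
\end{itemize}
For $z$ fixing $W$, put $\psi_W(z)=\pi_W(zP)-\pi_W(P)$. This is a homomorphism on the stabilizer of $W$, and $\psi_{xW}(xzx^{-1})=\psi_W(z)$.
\end{define}

A {\em chain} of length $j$ from $P$ to $Q\neq P$ is a sequence $P=W_0,W_1,\dots,W_{j+1}=Q$, with consecutive terms distinct, in which $W_i$ is a wall and $d_{W_i}(W_{i-1},W_{i+1})>10\theta$ for $1\leq i\leq j$. Let $\len(P,Q)$ be the supremum of the lengths of chains, and put $\len(P,P)=0$.

\begin{lemma}\label{length}
The number $\len(P,Q)$ is finite. If $d_W(P,Q)>12\theta$, then
$$\len(P,Q)>\len(P,W)+\len(W,Q).$$
\end{lemma}

\begin{proof}
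In a chain, for $i<l$ we have $W_i\neq W_l$, and $d_{W_l}(W_i,W_{l-1})\leq\theta$ if $W_l$ is a wall. This is trivial for $l=i+1$. For larger $l$, induction gives $d_{W_{l-1}}(W_i,W_l)>9\theta$, and we apply (P1). The same holds for the reversed chain. Consequently, if $d_W(P,Q)>12\theta$, a chain from $P$ to $W$ followed by one from $W$ to $Q$ is a chain. This gives the inequality once we know finiteness.

Fix a sequence from $P$ to $Q$ as in (P2). An interior term $W_i$ of a chain has $d_{W_i}(P,Q)>8\theta$. So either $W_i$ occurs in the sequence, or some term $U$ of the sequence is more than $3\theta$ from both $P$ and $Q$ in $d_{W_i}$. The same $U$ cannot do this for two indices $i<l$. Indeed $d_{W_i}(W_l,Q)\leq2\theta$ would give $d_{W_i}(U,W_l)>\theta$, so $d_{W_l}(U,W_i)\leq\theta$ and $d_{W_l}(U,P)\leq3\theta$. Hence the length of a chain is at most twice the number of terms in the sequence.
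\end{proof}

\begin{lemma}\label{polygon}
Let $P_1,\dots,P_t$ be a cyclic sequence of objects, $t\geq2$, in which no wall occurs twice. Suppose $d_{P_i}(P_j,P_{j+1})\leq12\theta$ whenever $P_i$ is a wall and $i\neq j,j+1$. Then the sum of the angles $d_{P_i}(P_{i-1},P_{i+1})$ at the walls is at most $126\,\theta t$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of objects in the sequence, and fix an object $o$ which is not a wall. List the walls in $\mathcal P$ as $W_1,W_2,\dots$ so that $\len(o,W_i)$ is nonincreasing. By Lemma \ref{length},
\begin{equation}\label{order}
d_{W_i}(o,W_l)\leq12\theta\quad\text{for }i<l.
\end{equation}
Let $\alpha_i$ be the angle at $W_i$. Along the rest of the cycle, $\pi_{W_i}$ changes in steps of at most $12\theta$. So we can select $N_i\geq\alpha_i/(42\theta)$ objects of $\mathcal P-\{W_i\}$ which are pairwise more than $30\theta$ apart in $d_{W_i}$. It suffices to prove $\sum(N_i-2)\leq t$.

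Give each $P\in\mathcal P$ a representative $\hat P$, initially $P$ itself. At step $i$, replace by $W_i$ every representative $\hat P\neq W_i$ with $d_{W_i}(o,\hat P)>14\theta$. We assert that just before step $i$, either $\hat P=P$, or all of the following hold: $\hat P$ is one of $W_1,\dots,W_{i-1}$, and for every $l\geq i$ we have $P\neq W_l$ and $d_{W_l}(P,\hat P)\leq\theta$. To see that this persists, suppose $\hat P$ is replaced at step $i$. Then $d_{W_i}(o,P)>13\theta$. For $l>i$, (\ref{order}) gives $d_{W_i}(P,W_l)>\theta$, so $P\neq W_l$ and $d_{W_l}(P,W_i)\leq\theta$.

At most one of the $N_i$ selected objects is within $15\theta$ of $o$ in $d_{W_i}$. The others have distinct representatives, all of which are replaced at step $i$. So this step lowers the number of distinct representatives by at least $N_i-2$, and that number starts at no more than $t$.
\end{proof}

\begin{define}
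A {\em labeled surface} is a closed connected oriented surface $R$ with finitely many punctures, a homomorphism $\rho$ from the fundamental group of the punctured surface to $G$, and a $\rho$-equivariant labeling by objects of the lifts of the puncture neighborhoods to the universal cover. Thus each puncture has a holonomy $z$ and a label fixed by $z$, defined up to the action of $G$. The {\em flux} is the sum of $\psi_W(z)$ over the punctures whose label $W$ is a wall.
\end{define}

\begin{lemma}\label{flux}
Put $L=1008\,\theta$. Let $N$ be a normal subgroup of $G$ such that $|\psi_W(z)|\geq L$ whenever $1\neq z\in N$ fixes a wall $W$. Call a puncture {\em good} if its label is a wall and its holonomy is in $N$, and {\em bad} otherwise. Then every labeled surface satisfies
$$|\mathrm{flux}|\leq L\max(\beta-2,0),\qquad \beta=2\genus(R)+\#\{\text{bad punctures}\}.$$
\end{lemma}

\begin{proof}
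We use induction on the genus, and then on the number $p$ of punctures. A puncture with trivial holonomy can be filled in, and there is nothing to prove if $p=0$. So assume that $p\geq1$ and that all holonomies are nontrivial.

Choose $2\genus(R)+p-1$ disjoint arcs between punctures which cut $R$ into a disk. The {\em length} of an arc is $\len(P,Q)$, where $P$ and $Q$ label the ends of a lift. Choose the arcs with least total length. The disk lifts to a polygon with labeled vertices.

\vspace{.2cm}\noindent
{\it Two vertices carry the same wall $W$.} The diagonal between them projects to an embedded arc $\eta$. If $\eta$ joins different punctures, collapse it to one puncture labeled $W$. The holonomies multiply, so the flux is unchanged and $\beta$ does not increase. We finish by induction.

If $\eta$ is a loop at a puncture $x$, cut along it. This replaces $x$ by two punctures. Their holonomies fix $W$ and have product equal to that of $x$. Labeling both by $W$ preserves the total flux. If $\eta$ is nonseparating, the genus drops by one and $\beta$ does not increase, so induction applies.

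Suppose $\eta$ separates. It does not bound an unpunctured disk, since such a disk would contain an arc of our system, and that arc would separate $R$. So induction applies to both pieces. Let $\beta_1,\beta_2$ be their values of $\beta$ when the new punctures are not counted; then $\beta_1+\beta_2\leq\beta$. If both are positive, the flux is at most $L(\beta_1-1)+L(\beta_2-1)$ in absolute value, as required. If $\beta_1=0$, the first piece is a sphere whose old punctures are good. Its new puncture is then good, since $N$ is normal, so its flux vanishes. The new puncture of the second piece is good exactly when $x$ is, so that piece has the original value of $\beta$.

\vspace{.2cm}\noindent
{\it No wall occurs twice.} Suppose a vertex $v$ has label $W$, and a side $e$ not incident to $v$ has end labels $P,Q$ with $d_W(P,Q)>12\theta$. By Lemma \ref{length}, both diagonals from $v$ to the ends of $e$ are shorter than $e$. One of them separates $e$ from the side paired with it. Cutting along that diagonal and regluing along $e$ gives a system of smaller total length, which is impossible.

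So Lemma \ref{polygon} applies. At a puncture labeled by a wall, $|\psi_W(z)|$ is at most the sum of the angles at the corresponding vertices of the polygon. If there are $p_0$ good punctures, we obtain
$$Lp_0\leq\sum|\psi_W(z)|\leq\tfrac14L(\beta+p_0).$$
Thus $p_0\leq\beta/3$, and the sum is at most $L\beta/3$. This is enough if $\beta\geq3$. If $\beta\leq2$ then $p_0=0$, so $R$ is a sphere with two punctures. The polygon is then a bigon, its angles are zero, and so is the flux.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}
We first choose $c$. Then we construct a group $G$ and a projection system, both independent of $n$ and $Z$, in which $[u]\cdot[T]$ is measured by flux.

\begin{claim}
There is a curve $c$ dual to $\epsilon$ with the following property. Let $\mathcal N$ consist of the symmetric curves and the components of $t\hat c$ for $t\in H-\langle h\rangle$. Then every curve in $\mathcal N$ crosses both $c_1$ and $c_2$, and $\mathcal N$ has bounded diameter in $d_{c_1}$.
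\end{claim}

\begin{proof}
By Theorem \ref{prongs}, there is a pseudo-Anosov on $O$ with three singularities, having $3$, $4$ and $2g-3$ prongs. Pass to a power which fixes $\epsilon$, and lift it to a pseudo-Anosov $\phi$ of $S$ commuting with $h$. Let $\lambda$ be the attracting point of $\phi$.

We show that the stabilizer of $\lambda$ in $H$ is $\langle h\rangle$. A torsion element fixing $\lambda$ is an isometry, by Theorem \ref{stab}. After composing with $h$ if necessary, it fixes a $3$-pronged singularity, so its order divides $3$. It then fixes both $4$-pronged singularities, so it is trivial. Thus the torsion fixing $\lambda$ is $\langle h\rangle$, and in particular $\iota\lambda\neq\lambda$. If an element of $H$ of infinite order fixed $\lambda$, then $\iota$ would commute with a nonzero power of $\phi$ and would fix $\lambda$.

Fix a symmetric curve $q$ as base point. We next show that there is $K_0$ such that
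\begin{equation}\label{wander}
\min\{(x|\lambda)_q,(tx|\lambda)_q\}\leq K_0
\end{equation}
for all curves $x$ and all $t\in H-\langle h\rangle$. Otherwise there are $t_j\in H-\langle h\rangle$ and curves $x_j$ such that both $x_j$ and $y_j=t_jx_j$ converge to $\lambda$. Since $\iota\lambda\neq\lambda$, the products $(y_j|\iota y_j)_q$ and
$$(y_j|\iota y_j)_{t_jq}=(x_j|\iota x_j)_q$$
are bounded. So $q$ and $t_jq$ lie near the geodesic $[y_j,\iota y_j]$. Each is fixed by $\iota$, hence equidistant from its ends, so each lies near its midpoint. Thus $d(q,t_jq)$ is bounded.

For fixed $i$ and large $j$, the point $\phi^iq$ is uniformly close to both $[q,x_j]$ and $[q,y_j]$. The geodesic $t_j[q,x_j]=[t_jq,y_j]$ fellow travels $[q,y_j]$. Therefore $d(\phi^iq,t_j\phi^iq)$ is eventually bounded by a constant independent of $i$. By Theorem \ref{WPD}, a subsequence of the $t_j$ is constant. That element fixes $\lambda$, which is a contradiction.

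Now take any simple closed curve dual to $\epsilon$, and let $c$ be its image under a high power of our pseudo-Anosov. Then $(c_i|\lambda)_q$ and $d(q,c_i)$ are as large as we like. By (\ref{wander}), every $x\in\mathcal N$ has $(x|\lambda)_q\leq K_0$; for symmetric $x$ use $t=\iota$. Hyperbolicity bounds $(x|c_i)_q$ by a constant depending only on $K_0$ and $\delta$. Hence each vertex $y$ of $[q,x]$ has
$$d(y,c_i)\geq d(q,c_i)-(x|c_i)_q\geq2,$$
and Theorem \ref{MM} gives $d_{c_1}(q,x)\leq M_0$.
\end{proof}

\vspace{.2cm}\noindent
{\it Projections in the circle at infinity.}
Let $\Gamma$ be the preimage of $H$ in $\Aut(\Pi)$. It acts on $\partial\HH^2$. The preimage of $\langle h\rangle$ is $A=\pi_1(O)$, which acts by isometries. We identify a geodesic line with its pair of endpoints, so that $\Gamma$ acts on lines and preserves crossing. Let $\AAA$ be the set of lifts of symmetric curves. For $t\in H$, call the set of lifts of $t\hat c$ a {\em family}, and let $\LL$ be the union of the families.

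By the claim, different cosets $t\langle h\rangle$ give disjoint families, and $\LL\cap\AAA=\emptyset$. Each family cuts $\HH^2$ into {\em regions}, and each line of $\LL$ borders exactly two regions. Fix a lift $\ell_0$ of $c_1$ and a region $\Omega$ which it borders. The group $\Gamma$ is transitive on $\LL$ and on the regions. An element fixing $\ell_0$ or $\Omega$ preserves their family, so it lies in $A$. Thus the stabilizer of $\ell_0$ is an infinite cyclic group $\langle a\rangle$, and that of $\Omega$ is $B=\pi_1(O-c)\subset\Pi$.

Let $\pi_{\ell_0}$ be the nearest point projection of $\partial\HH^2-\partial\ell_0$ to $\ell_0\cong\RR$, scaled so that $a$ acts by adding one. For $\ell=x\ell_0$ with $x\in\Gamma$, put $\pi_\ell=\pi_{\ell_0}\circ x^{-1}$. This is defined up to an additive constant. For a line $y$, write $\pi_\ell(y)$ for the interval spanned by the projections of its endpoints.

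\begin{lemma}\label{circle}
There is $\theta_0\geq1$ such that the following hold for each $\ell\in\LL$.
\begin{enumerate}
\item For $y\in\LL\cup\AAA$ other than $\ell$, the interval $\pi_\ell(y)$ has length at most $\theta_0$. If two such lines cross, their intervals meet.
\item The limit set of a region not bordered by $\ell$ misses $\partial\ell$, and its projection has diameter at most $\theta_0$.
\item If $\ell'\in\LL-\{\ell\}$ and $\xi\notin\partial\ell\cup\partial\ell'$, then $\pi_\ell(\xi)$ is within $\theta_0$ of $\pi_\ell(\ell')$, or $\pi_{\ell'}(\xi)$ is within $\theta_0$ of $\pi_{\ell'}(\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2) we may take $\ell=\ell_0$. If $y$ does not cross $\ell_0$, its interval has length at most one, because $y$ and $ay$ do not cross. If $y$ crosses $\ell_0$, it covers a curve in $\mathcal N$. Let $\sigma(y)$ be the projection of its left endpoint minus that of its right endpoint. For a fixed lift $\tilde q$ of $q$ crossing $\ell_0$, the line $y$ crosses at least $|\sigma(y)-\sigma(\tilde q)|-1$ of the lines $a^j\tilde q$. The claim bounds this number, so it bounds $|\sigma(y)|$. Two lines with disjoint intervals are separated by a perpendicular to $\ell_0$. This proves (1).

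A region of the family of $\ell_0$ which is not bordered by $\ell_0$ lies behind another line of that family, and (1) applies. Any other family contains a line $y$ crossing $\ell_0$, by the claim, and it contains all the $a^jy$. Each of its regions lies between two consecutive ones. This gives (2), after increasing $\theta_0$.

For (3), let $\pi_\ell(\ell')=[b_0,b_1]$, and suppose by symmetry that $\pi_\ell(\xi)>b_1+\theta_0$. Let $\ell^+$ be the positive endpoint of $\ell$, and consider the arcs
$$I=\{\pi_\ell>b_1+\theta_0\}\cup\{\ell^+\},\qquad I'=\{\pi_\ell>b_1\}\cup\{\ell^+\}.$$
The arc $I'$ misses $\partial\ell'$. Some line of $\AAA$ crosses $\ell'$. On each side of $\ell'$, its translates under the stabilizer of $\ell'$ have endpoints spaced one apart in $\pi_{\ell'}$. If $\pi_{\ell'}(I)$ had length greater than one, such a translate would have an endpoint in $I$. By (1) its other endpoint would be in $I'$, and it could not cross $\ell'$. Hence $|\pi_{\ell'}(\xi)-\pi_{\ell'}(\ell^+)|\leq1$.
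\end{proof}

\vspace{.2cm}\noindent
{\it The projection system.}
Let $\Gamma'$ be a second copy of $\Gamma$, with elements written $x'$, and put
$$G=\Gamma*_B\Gamma'.$$
To each vertex of the Bass--Serre tree attach, equivariantly, a copy of the circle with its lines and regions. The edges at a vertex correspond to its regions. An edge identifies the two regions at its ends, with their limit sets and border lines, by a translate of the identity map of $\Omega$.

A {\em wall} is an equivalence class of lines of type $\LL$ under these identifications. Each line borders two regions, so a wall $W$ is supported on a bi-infinite geodesic of the tree and has one line $W_v$ at each vertex $v$ of it. The other {\em objects} are the lines of type $\AAA$ in all the circles, each supported on a single vertex.

For each wall $W$, choose the additive constants of the functions $\pi_{W_v}$ so that they agree on the limit sets shared by consecutive vertices. We associate an interval to each object $P\neq W$ as follows.
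\begin{itemize}
\item If the supports share a vertex $v$, take $\pi_{W_v}(P_v)$. This does not depend on $v$, since along a shared edge $P_v$ borders the shared region.
\item Otherwise let $v$ be the vertex in the support of $W$ nearest to that of $P$, and let $e$ be the edge from $v$ toward $P$. Take the interval $J_e$ spanned by the image under $\pi_{W_v}$ of the limit set of the region $e$.
\end{itemize}
By Lemma \ref{circle} these intervals have length at most $\theta_0$. Let $\pi_W(P)$ be the left endpoint. The construction is equivariant, and it has the following property.

\begin{quote}
$(*)$ Suppose the edge $e$ has exactly one endpoint in the support of $W$, and the support of $P$ meets the far side of $e$. Then the interval of $P$ lies in $J_e$.
\end{quote}

\noindent
Indeed, either the support of $P$ lies entirely on the far side, or it contains $e$ and $P$ borders the region $e$.

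We check (P1) with $\theta=3\theta_0$. Suppose first that $W$ and $W'$ have disjoint supports. Let $e$ and $e'$ be the edges leaving each toward the other. Their far sides cover the vertices of the tree, so the support of $P$ meets one of them, say that of $e$. By $(*)$, $d_W(P,W')\leq\theta_0$.

Suppose the supports meet. If the support of $P$ contains a common vertex, apply Lemma \ref{circle}(3) there to an endpoint of $P$. Otherwise take the common vertex nearest to $P$ and the edge $e$ from it toward $P$. If $e$ is in neither support, apply Lemma \ref{circle}(3) to a limit point of the region $e$ and use $(*)$. If $e$ is in the support of $W$, it is not in that of $W'$, and $(*)$ gives $d_{W'}(P,W)\leq\theta_0$. The remaining case is symmetric.

For (P2), suppose $P_v$ and $Q_v$ cross at some vertex $v$. Then $d_W(P,Q)\leq2\theta_0$ for every other wall $W$. This follows from Lemma \ref{circle}(1) if $v$ is in the support of $W$, and from $(*)$ if it is not. The chain fills $S$, so its lifts have connected union and each of our lines crosses one of them. Adjacent vertices share a wall. This proves (P2).

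Let $W_0$ be the wall containing $\ell_0$ at the base vertex $\Gamma$. Choose $s\in A$ taking $\Omega$ to the region on the other side of $\ell_0$, and put $m=s(s')^{-1}$. The line $s^{-1}\ell_0$ borders $\Omega$, so $s^{-1}as\in B$. It follows that $m$ commutes with $a$, preserves $W_0$, and translates its support by two edges. Since $G$ preserves the two types of vertices, and the stabilizer of $\ell_0$ in $\Gamma$ is $\langle a\rangle$, the stabilizer of $W_0$ is $\langle a,m\rangle\cong\ZZ^2$. All walls are translates of $W_0$.

The twist $\tau$ acts on $A$ by an automorphism $\tau_*$ which fixes $B$ pointwise and preserves $\Pi$. We orient $a$ so that $\tau_*(s)=as$. Define $G\to\Aut(\Pi)$ to be the inclusion on $\Gamma$ and $x'\mapsto\tau_*^{-n}x\tau_*^n$ on $\Gamma'$, and let $N$ be the kernel. This map fixes $a$ and sends $m$ to $a^n$. Hence $N\cap\langle a,m\rangle$ is generated by
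$$r=ma^{-n},\qquad\text{and}\qquad\psi_{W_0}(r)=\psi_{W_0}(m)-n.$$
Put $C=\max(4L,2|\psi_{W_0}(m)|)$, with $L$ as in Lemma \ref{flux}. For $n\geq C$ we have $|\psi_{W_0}(r)|\geq n/2\geq L$, so $N$ satisfies the hypothesis of that lemma.

\vspace{.2cm}\noindent
{\it Surfaces in $X_n$.}
Let $X_n^\circ$ be $X_n$ minus its singular fibers. The conjugation action on the fiber group gives a homomorphism $\pi_1(Z^\circ)\to\Gamma$. On $\pi_1(M)$ it is the map onto $A$ induced by $M\to O$. Now $M-T$ is connected, its fundamental group maps to $B$, and $\Phi_n$ induces the identity on $B$. Using $\Gamma$ for one half and $\Gamma'$ for the other, van Kampen's theorem gives
$$\rho:\pi_1(X_n^\circ-T)\to G.$$

We need the images of two kinds of loops. First, take a loop in $M$ which represents $s$ and crosses $T$ once. Pushing it into the first half gives $s$, and pushing it into the second gives $(\tau_*^ns)'=a^ns'$. The two pushed loops differ by a meridian of $T$. So a meridian maps to $s(a^ns')^{-1}=r$.

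Second, the complement of a singular fiber in a Milnor ball has fundamental group $\ZZ^2$. This group contains the vanishing cycle and a meridian of the singular fiber. The smooth part of that fiber is connected. So any loop of $X_n^\circ$ in a small ball about a point of a singular fiber is conjugate into this $\ZZ^2$. Its image commutes with an element representing a symmetric curve, and therefore fixes an object of type $\AAA$.

Finally let $u:R\to X_n$ have finite complexity, with $p$ points mapping into singular fibers. Perturb $u$ away from these points to be transverse to $T$. Puncture $R$ at the $p$ points and at $u^{-1}(T)$. With the homomorphism $\rho\circ u_*$ this is a labeled surface. The first $p$ punctures are labeled by objects of type $\AAA$. The others are labeled by translates of $W_0$, and they are good, with holonomy conjugate to $r$ or $r^{-1}$ according to the sign of the intersection. The flux is therefore $\pm\psi_{W_0}(r)\,[u]\cdot[T]$. Lemma \ref{flux} gives
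$$\frac n2\,\bigl|[u]\cdot[T]\bigr|\leq L\,(2\genus(R)+p)\leq2L\,\kappa(u),$$
which proves the theorem.
\end{proof}

\end{document}
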